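\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\HC}{HC}
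\DeclareMathOperator{\HP}{HP}
\allowdisplaybreaks

\begin{document}
\title[Ado's theorem for central extensions]{Ado's theorem for central extensions of\\ root graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple locally finite Lie algebra of characteristic zero embeds into a locally finite associative algebra if and only if it is diagonal. We show that this version of Ado's theorem fails for perfect central extensions, and we find the exact obstruction in the root graded case. For an infinite dimensional simple unital locally finite algebra $A$, a one dimensional central extension of $sl_n(A)$ has such an embedding if and only if its cocycle vanishes in the periodic cyclic cohomology of $A$. The proof rests on a sharp result valid for every unital $A$: for $n\ge 4m+3$, the annihilator of all modules of tensor degree at most $2m$ in the Steinberg Lie algebra $st_n(A)$ is the image of the $m$-th power of Connes' periodicity operator.
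\end{abstract}

\maketitle

\section{Introduction}

By Ado's theorem, every finite dimensional Lie algebra of characteristic zero embeds into a finite dimensional associative algebra. It is natural to ask which locally finite Lie algebras embed into locally finite associative algebras. For simple Lie algebras this problem was solved by Baranov \cite{B1,B2}: an embedding exists exactly for the algebras of diagonal type. Bahturin, Baranov and Zalesski \cite{BBZ} then described these algebras by means of associative algebras with involution. They need not be unions of semisimple subalgebras, as Bahturin and Strade \cite{BS} showed, so Whitehead's lemma does not force their central extensions to split. To our knowledge, it was not known whether a perfect central extension of an embeddable simple Lie algebra is again embeddable. Diagonality gives no information here, as it is a condition on the embeddings of Levi subalgebras. We show that the answer is negative, and we determine which central extensions are embeddable when the simple algebra is graded by a reduced root system of rank at least five.

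We work over an algebraically closed field $\bbF$ of characteristic zero. Let $A$ be a unital associative algebra and let $n\ge5$. By Berman and Moody \cite{BM}, the Lie algebras graded by the root system $A_{n-1}$ are, up to central isogeny, the algebras $sl_n(A)$. By Kassel and Loday \cite{KL}, the perfect central extensions of $sl_n(A)$ are the algebras $st_n(A)/X$, where $st_n(A)$ is the Steinberg Lie algebra and $X$ is a subspace of the cyclic homology group $\HC_1(A)$. The other reduced root systems were treated in \cite{BM,BZ,ABG}, and integrable modules over root graded Lie algebras were studied by Manning, Neher and Salmasian \cite{MNS}.

The embedding problem leads to the question of how $\HC_1(A)$ acts on the modules with finitely many weights. Say that a module has \emph{degree at most $d$} if, as an $sl_n$-module, it is a sum of submodules of mixed tensor powers of the natural module with at most $d$ factors. Two cases are classical. If $A$ is positively graded, then $st_n(A)$ acts faithfully on its extension by the grading derivation, a module of degree two. If $A=\bbF[t,t^{-1}]$, then $st_n(A)$ is an affine Lie algebra and its centre annihilates every module of finite degree. We show that in general the answer is given by the chain
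\begin{equation}\label{eq:Zm}
\HC_1(A)=Z_0(A)\supseteq Z_1(A)\supseteq Z_2(A)\supseteq\cdots,\qquad Z_m(A):=S^m(\HC_{2m+1}(A)),
\end{equation}
where $S$ is Connes' periodicity operator. Our results are obtained in the following order.

\begin{enumerate}
\item For $m\ge1$ and $n\ge4m+3$, the Lie algebra $st_n(A)/X$ has a faithful module of degree at most $2m$ if and only if $Z_m(A)\subseteq X$ (Theorem \ref{thm:degree}). Here $A$ is arbitrary.
\item Let $A$ be finite dimensional and let $X\ne\HC_1(A)$. As $n\to\infty$, the least dimension of a faithful module over $st_n(A)/X$ has exact order $n^{2m}$, where $m$ is the least integer with $Z_m(A)\subseteq X$ (Theorem \ref{thm:mu}).
\item Let $A$ be locally finite without proper ideals of finite codimension. Then $st_n(A)/X$ embeds into a locally finite associative algebra if and only if $Z_m(A)\subseteq X$ for some $m$ (Theorem \ref{thm:embed}). The same criterion holds in type $C$ (Theorem \ref{thm:typeC}).
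\item For every $m$ there is a finite dimensional commutative algebra $A$ with $Z_m(A)\ne0$ (Proposition \ref{prop:comm}).
\item There is a perfect locally finite Lie algebra $L$ with one dimensional centre such that $L/Z(L)$ is simple and embeddable, while every homomorphism of $L$ into a locally finite associative algebra kills $Z(L)$ (Theorem \ref{thm:counter}).
\end{enumerate}

It follows from (2) and (4) that the dimension in Ado's theorem has no polynomial bound on the class of perfect Lie algebras (Corollary \ref{cor:poly}; see \cite{Bu} for the problem of bounding this dimension). We also obtain a simple diagonal Lie algebra with no local system whose radicals are nilpotent of bounded class (Corollary \ref{cor:local}).

Section \ref{sec:prelim} collects the facts about Steinberg Lie algebras and cyclic homology that we need. In Section \ref{sec:centre} we show that $Z_m(A)$ annihilates the modules of small degree, and in Section \ref{sec:modules} we construct modules which detect the rest of $\HC_1(A)$. The embedding criterion is proved in Section \ref{sec:embed}. Section \ref{sec:examples} contains the examples.

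\section{Root graded Lie algebras and cyclic homology}\label{sec:prelim}

We first recall the description of the central extensions of $sl_n(A)$ and two descriptions of the spaces $Z_m(A)$. We then relate embeddings into locally finite algebras to modules of finite degree. Unless stated otherwise, $A$ is a unital associative algebra and $n\ge5$.

\subsection{The periodicity operator}

Our general reference is \cite{Lo}. Let $C_p(A)=A\otimes(A/\bbF)^{\otimes p}$ be the space of normalized chains, with the operators
\begin{align*}
b(a_0,\dots,a_p)&=\sum_{t=0}^{p-1}(-1)^t(a_0,\dots,a_ta_{t+1},\dots,a_p)+(-1)^p(a_pa_0,a_1,\dots,a_{p-1}),\\
B(a_0,\dots,a_p)&=\sum_{t=0}^{p}(-1)^{pt}(1,a_t,\dots,a_p,a_0,\dots,a_{t-1}).
\end{align*}
A class in $\HC_{2m+1}(A)$ is represented by chains $c_{2j+1}\in C_{2j+1}(A)$, $0\le j\le m$, such that
\begin{equation}\label{eq:cycle}
bc_1=0,\qquad bc_{2j+1}+Bc_{2j-1}=0\quad(1\le j\le m).
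\end{equation}
The operator $S$ forgets the top component, so $S^m$ sends this class to the class of $c_1$. Cyclic homology commutes with direct limits. If $f\in A$ is a \emph{full} idempotent, i.e. $AfA=A$, then by Morita invariance the inclusion $fAf\to A$ induces isomorphisms in cyclic homology which commute with $S$.

The second description comes from Quillen's Hopf type formula for $\HC_{2m+1}(A)$, see \cite{Q} and \cite{CQ}.

\begin{thm}[Quillen]\label{thm:Q}
Let $A=F/I$, where $F$ is a free unital associative algebra, and let $s:A\to F$ be a linear section. Then $\sum_t(a_t,b_t)\mapsto\sum_t[s(a_t),s(b_t)]$ induces an isomorphism
\[
\HC_1(A)\cong(I\cap[F,F])/[F,I].
\]
It identifies $Z_m(A)$ with the image of $I^{m+1}\cap[F,F]$.
\end{thm}

\begin{example}
(1) If $A=\bbF\oplus A_1\oplus A_2\oplus\cdots$ is graded, then $Z_1(A)=0$ by Goodwillie's theorem on derivations \cite{Go}.

(2) If $A=\bbF[t,t^{-1}]$, then $Z_m(A)=\HC_1(A)\cong\bbF$ for all $m$.
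\end{example}

\subsection{Steinberg Lie algebras}

Put $sl_n(A)=[gl_n(A),gl_n(A)]$. A \emph{covering} of a Lie algebra is a perfect central extension of it.

\begin{defn}
The \emph{Steinberg Lie algebra} $st_n(A)$ is generated by elements $x_{ij}(a)$, $1\le i\ne j\le n$, linear in $a\in A$, subject to the relations
\[
[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\ne k),\qquad [x_{ij}(a),x_{kl}(b)]=0\quad(j\ne k,\ i\ne l).
\]
We write $h_{ij}(a,b)=[x_{ij}(a),x_{ji}(b)]$.
\end{defn}

\begin{thm}[Kassel and Loday \cite{KL}]\label{thm:KL}
The map $x_{ij}(a)\mapsto aE_{ij}$ makes $st_n(A)$ the universal covering of $sl_n(A)$. Its kernel is isomorphic to $\HC_1(A)$. For any $i\ne j$, the class of a cycle $\sum_t(a_t,b_t)$ corresponds to
\begin{equation}\label{eq:z}
\sum_t\big(h_{ij}(a_t,b_t)-h_{ij}(1,b_ta_t)\big).
\end{equation}
\end{thm}

We identify $\HC_1(A)$ with this kernel. The elements $x_{ij}(1)$ generate the \emph{grading subalgebra} $\g\cong sl_n$. As a $\g$-module, $st_n(A)$ is a sum of adjoint and trivial modules, and its weight space of weight $\varepsilon_i-\varepsilon_j$ is $x_{ij}(A)$.

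An $st_n(A)$-module is \emph{integrable} if it is a sum of finite dimensional $\g$-modules. The group $SL_n(\bbF)$ acts compatibly on $st_n(A)$ and on every integrable module. A monomial matrix with entries $\eta_i=\pm1$ and permutation $\sigma$ acts by
\begin{equation}\label{eq:weyl}
x_{ij}(a)\mapsto\eta_i\eta_j\,x_{\sigma(i)\sigma(j)}(a).
\end{equation}

\subsection{Modules of finite degree}

Let $V$ be the natural $\g$-module and let $V'$ be its dual.

\begin{defn}
A $\g$-module has \emph{degree at most $d$} if it is a sum of simple modules each of which occurs in some $V^{\otimes p}\otimes V'^{\otimes q}$ with $p+q\le d$. Equivalently, it is a sum of finite dimensional simple modules whose highest weights can be written as $\sum\lambda_i\varepsilon_i$ with integers $\lambda_1\ge\dots\ge\lambda_n$ and $\sum|\lambda_i|\le d$. The degree of a module over a Lie algebra containing $\g$ is that of its restriction to $\g$.
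\end{defn}

On a module of degree at most $d$, a diagonal matrix in $\g$ with entries $0,\pm1$ has all its eigenvalues in $[-d,d]$.

\begin{lem}\label{lem:lf}
Let $A$ be locally finite. An $st_n(A)$-module $M$ has finite degree if and only if the image of $U(st_n(A))$ in $\End M$ is locally finite.
\end{lem}

\begin{proof}
If the image is locally finite, then $U(\g)$ acts through a finite dimensional algebra, so $M$ has finite degree. For the converse we may assume that $A$, and hence $st_n(A)$, is finite dimensional. Let $N$ be the span of the elements of $st_n(A)$ acting nilpotently on $M$. Since $M$ has finitely many weights, $N$ contains all $x_{ij}(a)$. It is stable under all $\exp\ad x_{ij}(a)$, hence under all $\ad x_{ij}(a)$. Therefore $N=st_n(A)$. Thus $st_n(A)$ has a basis acting nilpotently on $M$, and the claim follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

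The next lemma records the degree of the module in Birkhoff's construction \cite{Bi}.

\begin{lem}\label{lem:birk}
Let $K$ be a finite dimensional Lie algebra which contains $\g$ and has degree at most $2$ as a $\g$-module. Suppose that its radical $\fr$ is nilpotent of class at most $c$. Then $\fr$ acts faithfully on some $K$-module of degree at most $2c$.
\end{lem}

\begin{proof}
Choose a Levi subalgebra containing $\g$. Let it act on $U(\fr)/(\fr U(\fr))^{c+1}$ by derivations, and let $\fr$ act by left multiplication. This gives a $K$-module on which $\fr$ is faithful by \cite{Bi}. As a $\g$-module it is a quotient of $\bigoplus_{j\le c}\fr^{\otimes j}$.
\end{proof}

\section{The action of the centre}\label{sec:centre}

In this section we show that an element of $Z_m(A)$ can act non-trivially only on modules with large weights. From a matrix coefficient of the module we build a function $T$ on cyclic words. It behaves like a trace on an algebra generated by $A$ and two complementary projections $P$ and $Q$. We then apply to $T$ the computation of Connes \cite{Co} and Quillen \cite{Q} which compares the cyclic cocycles of different degrees attached to an algebra extension.

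For $J\subseteq\{1,\dots,n\}$, let $\g_J\cong sl_{|J|}$ be the subalgebra generated by the $x_{ij}(1)$ with $i,j\in J$.

\subsection{A trace on cyclic words}\label{sub:trace}

Fix an integrable module $M$, a set $J$ with $|J|\ge2$, a vector $v\in M$ and a linear form $\varphi$ on $M$ such that
\[
\g_Jv=0,\qquad\varphi(\g_JM)=0.
\]
A \emph{word} is an expression $\epsilon_1a_1\epsilon_2a_2\cdots\epsilon_pa_p$, where $2\le p\le|J|$, the \emph{letters} $a_t$ lie in $A$, each $\epsilon_t$ is one of the symbols $P,Q$, and both symbols occur. Words are read cyclically, with subscripts modulo $p$.

Given a word, choose distinct $i_1,\dots,i_p\in J$ and put $y_t=x_{i_ti_{t+1}}(a_t)$. Multiply $y_1,\dots,y_p$ in $U(st_n(A))$ in such an order that, for each $t$, the factor $y_{t-1}$ stands to the left of $y_t$ if $\epsilon_t=P$ and to the right of $y_t$ if $\epsilon_t=Q$. Such an order exists because both symbols occur. The product $y$ does not depend on the order chosen, since $y_s$ and $y_t$ commute unless $s$ and $t$ are neighbours. Define
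\[
T(\epsilon_1a_1\cdots\epsilon_pa_p)=(-1)^q\varphi(yv),
\]
where $q$ is the number of symbols $Q$. The group $SL_{|J|}(\bbF)$ fixes $v$ and $\varphi$, and the signs in \eqref{eq:weyl} cancel around a cycle. So $T$ does not depend on the choice of $i_1,\dots,i_p$. It is multilinear in the letters and invariant under rotation of the word.

\begin{lem}\label{lem:T}
$(1)$ $T(\cdots aPb\cdots)+T(\cdots aQb\cdots)=T(\cdots(ab)\cdots)$, provided that all three arguments are words.

$(2)$ $T$ vanishes on every word containing $P1Q$ or $Q1P$.

$(3)$ $T(PaQb)-T(PbQa)=\varphi(h_{ij}(a,b)v)$ for distinct $i,j\in J$.
\end{lem}

\begin{proof}
(1) Take an ordered product for the word on the right-hand side, and let $x_{ik}(ab)$ be the factor attached to the letter $ab$. Choose an unused index $j\in J$ and replace this factor by $x_{ij}(a)x_{jk}(b)-x_{jk}(b)x_{ij}(a)$. The two terms are correctly ordered products for the two words on the left-hand side, and the second word has one more symbol $Q$.

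(2) The factor attached to the letter $1$ lies in $\g_J$. It can be placed at the right end of the product in the first case, and at the left end in the second.

(3) We have $T(PaQb)=-\varphi(x_{ji}(b)x_{ij}(a)v)$ and $T(PbQa)=-\varphi(x_{ij}(a)x_{ji}(b)v)$.
\end{proof}

Denote by $\rho(a)$ the string $Pa$ and by $\kappa(a,b)$ the string $PaQb$. By Lemma \ref{lem:T}(1), the following identities can be used inside $T$ whenever all the terms are words:
\begin{align}
\rho(ab)&=\rho(a)\rho(b)+\kappa(a,b),\label{eq:curv}\\
\kappa(ab,c)-\kappa(a,bc)&=\rho(a)\kappa(b,c)-\kappa(a,b)\rho(c).\label{eq:bianchi}
\end{align}
For the second, expand $P(ab)Qc=PaPbQc+PaQbQc$ and $PaQ(bc)=PaQbPc+PaQbQc$. For $j\ge1$, as long as the number of letters is at most $|J|$, put
\begin{align*}
\sigma_j(a_1,\dots,a_{2j})&=T\big(\kappa(a_1,a_2)\cdots\kappa(a_{2j-1},a_{2j})\big),\\
\tau_j(a_1,\dots,a_{2j})&=\sigma_j(a_1,\dots,a_{2j})-\sigma_j(a_{2j},a_1,\dots,a_{2j-1}),\\
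\psi_j(a_0,\dots,a_{2j})&=T\big(\rho(a_0)\kappa(a_1,a_2)\cdots\kappa(a_{2j-1},a_{2j})\big).
\end{align*}
By Lemma \ref{lem:T}(2), these functions vanish if $a_t=1$ for some $t\ge1$. So $\tau_j$ is a linear form on $C_{2j-1}(A)$ and $\psi_j$ is a linear form on $C_{2j}(A)$.

\begin{lem}\label{lem:bB}
If $2j+2\le|J|$, then $\psi_j\circ B=j\tau_j$ and $\psi_j\circ b=\tau_{j+1}$.
\end{lem}

\begin{proof}
By \eqref{eq:curv} and Lemma \ref{lem:T}(2), we have $\psi_j(1,a_1,\dots,a_{2j})=\sigma_j(a_1,\dots,a_{2j})$. Hence $\psi_j\circ B$ is the alternating sum of the $2j$ rotations of $\sigma_j$. Since $\sigma_j$ is invariant under rotation by two places, this sum is $j\tau_j$.

Now evaluate $\psi_j$ on $b(a_0,\dots,a_{2j+1})$. For $0\le l\le j$ put
\[
U_l=T\big(\rho(a_0)\,\kappa(a_1,a_2)\cdots\kappa(a_{2l-1},a_{2l})\,\rho(a_{2l+1})\,\kappa(a_{2l+2},a_{2l+3})\cdots\kappa(a_{2j},a_{2j+1})\big).
\]
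By \eqref{eq:curv}, the term with $t=0$ in the definition of $b$ gives $U_0+\sigma_{j+1}(a_0,\dots,a_{2j+1})$. By \eqref{eq:bianchi}, the terms with $t=2l-1$ and $t=2l$ together give $U_l-U_{l-1}$ for $1\le l\le j$. By \eqref{eq:curv} and rotation invariance, the last term gives $-U_j-\sigma_{j+1}(a_{2j+1},a_0,\dots,a_{2j})$. The total is $\tau_{j+1}(a_0,\dots,a_{2j+1})$.
\end{proof}

\subsection{Central elements in the image of $S^m$}

\begin{prop}\label{prop:key}
Let $m\ge0$ and $z\in Z_m(A)$. Let $M$ be an integrable $st_n(A)$-module and let $v\in M$ satisfy $zv\ne0$ and $\g_Jv=0$, where $|J|\ge2m+2$. Then for any distinct $i_1,\dots,i_{2m+2}\in J$ there are $a_0,\dots,a_m\in A$ such that
\begin{equation}\label{eq:vector}
x_{i_1i_2}(a_0)\,x_{i_3i_4}(a_1)\cdots x_{i_{2m+1}i_{2m+2}}(a_m)\,v\ne0.
\end{equation}
In particular, $\varepsilon_{i_1}-\varepsilon_{i_2}+\dots+\varepsilon_{i_{2m+1}}-\varepsilon_{i_{2m+2}}$ is a weight of the $\g_J$-module $M$.
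\end{prop}

\begin{proof}
The vector $zv$ is $\g_J$-invariant and $M$ is a semisimple $\g_J$-module. So there is a linear form $\varphi$ with $\varphi(\g_JM)=0$ and $\varphi(zv)\ne0$, and we can use the notation of Subsection \ref{sub:trace}. Choose chains satisfying \eqref{eq:cycle} such that $c_1$ represents $z$. By \eqref{eq:z} and Lemma \ref{lem:T}(2),(3), we have $\varphi(zv)=\tau_1(c_1)$. For $1\le j\le m$, Lemma \ref{lem:bB} gives
\[
j\,\tau_j(c_{2j-1})=\psi_j(Bc_{2j-1})=-\psi_j(bc_{2j+1})=-\tau_{j+1}(c_{2j+1}).
\]
Therefore
\[
\tau_{m+1}(c_{2m+1})=(-1)^m\,m!\,\varphi(zv)\ne0,
\]
and $\sigma_{m+1}$ is not identically zero. Compute a non-zero value of $\sigma_{m+1}$ using the indices $i_1,\dots,i_{2m+2}$. The factors $y_1,y_3,\dots,y_{2m+1}$ can be placed at the right end of the product, which gives \eqref{eq:vector}.
\end{proof}

\begin{cor}\label{cor:kill}
If $n\ge4m+3$, then $Z_m(A)$ annihilates every $st_n(A)$-module of degree at most $2m+1$.
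\end{cor}

\begin{proof}
Suppose that $z\in Z_m(A)$ acts non-trivially on such a module $M$. As $z$ commutes with $\g$, we have $zv\ne0$ for some $\g$-highest weight vector $v$. Write its weight as $\sum\lambda_i\varepsilon_i$ with $\sum|\lambda_i|\le2m+1$, and put $J=\{i\mid\lambda_i=0\}$. Then $\g_Jv=0$ and $|J|\ge2m+2$. By Proposition \ref{prop:key}, the matrix $E_{i_1i_1}-E_{i_2i_2}+\dots-E_{i_{2m+2}i_{2m+2}}$ has the eigenvalue $2m+2$ on $M$, a contradiction.
\end{proof}

\section{Faithful modules}\label{sec:modules}

We now show that Corollary \ref{cor:kill} is sharp, and we deduce the least degree and the order of the least dimension of a faithful module. The construction combines the dilation of a linear map used by Quillen \cite{Q} with the vacuum module for the cocycle of a polarized space, as in \cite{PS}. We truncate that module by a suitable filtration.

\subsection{A truncated vacuum module}

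\begin{prop}\label{prop:vacuum}
Let $m\ge1$ and $Z_m(A)\subseteq X\subseteq\HC_1(A)$. Then $st_n(A)/X$ has a faithful module of degree at most $2m$. If $A$ is finite dimensional, this module can be chosen of dimension at most $Cn^{2m}$, where $C$ does not depend on $n$.
\end{prop}

\begin{proof}
Let $\pi:F\to A$ be a free presentation with kernel $I$, and let $s$ be a linear section with $s(1)=1$. Using Theorem \ref{thm:Q}, write $X=\tilde X/[F,I]$ with $\tilde X\subseteq I\cap[F,F]$. Put $W=I/(\tilde X+I^{m+1})$ and let $\lambda:I\to W$ be the quotient map. Then $\lambda([F,I])=0$. Since $I^{m+1}\cap[F,F]\subseteq\tilde X$, we also have
\begin{equation}\label{eq:kerl}
\Ker\lambda\cap[F,F]=\tilde X.
\end{equation}

\emph{Step 1: a filtered associative algebra.} Consider the $(A,F)$-bimodule $Y=A\otimes F$ and identify $F$ with $1\otimes F$. Define $F$-linear projections by $P(a\otimes f)=1\otimes s(a)f$ and $Q=1-P$, and put $N=QY$. Thus $Y=F\oplus N$. The kernel of the map $Y\to A$, $a\otimes f\mapsto a\pi(f)$, is the subbimodule $I\oplus N$. Hence
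\[
Y^0=Y,\qquad Y^{j}=I^{j}\oplus NI^{j-1}\quad(j\ge1,\ I^0=F)
\]
is a chain of subbimodules stable under $P$. Let $E^j$ be the space of $x\in\End_F Y$ such that $xY^i\subseteq Y^{i+j}$ for all $i\ge0$. Then $E=E^0$ is an algebra containing $A$, $P$ and $Q$, and $E^iE^j\subseteq E^{i+j}$.

For $x\in E$ we regard $PxP$ as an element of $F$. Then $PaP=s(a)$ for $a\in A$, and
\begin{equation}\label{eq:E}
PE^jP\subseteq I^j,\qquad PEQEP\subseteq I,\qquad QEP\subseteq E^1.
\end{equation}
The first inclusion is clear. The second holds because $QY\subseteq Y^1$. The third holds because $QxPY^i\subseteq NI^i\subseteq Y^{i+1}$.

\emph{Step 2: a central extension.} Let $P$ and $Q$ also denote the corresponding scalar matrices in $gl_n(E)$. For $x,y\in gl_n(E)$, the matrix
\[
[PxP,PyP]-P[x,y]P=PyQxP-PxQyP
\]
has entries in $I$. Let $\omega(x,y)\in W$ be the image of its trace under $\lambda$. The map $\lambda\circ\tr$ vanishes on $[gl_n(I),gl_n(F)]$, so
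\[
\omega([x,y],w)=\lambda\tr\big([[PxP,PyP],PwP]-P[[x,y],w]P\big).
\]
By the Jacobi identity, $\omega$ is a $2$-cocycle. Let $G=gl_n(E)\oplus W$ be the central extension it defines. Put $G^j=gl_n(E^j)\oplus W$ for $j\le m$ and $G^j=gl_n(E^j)$ for $j>m$. By \eqref{eq:E}, $\omega(gl_n(E^i),gl_n(E^j))=0$ if $i+j>m$. Hence $[G^i,G^j]\subseteq G^{i+j}$.

The elements $aE_{ij}\in G$, $a\in A$, $i\ne j$, satisfy the Steinberg relations, so we get a homomorphism $st_n(A)\to G$. Note that $\omega(\g,gl_n(E))=0$, because $\g$ commutes with $P$. Therefore the element \eqref{eq:z} is mapped to $\lambda(\sum_t[s(a_t),s(b_t)])\in W$. By \eqref{eq:kerl}, the resulting map $\HC_1(A)\to W$ has kernel $X$.

\emph{Step 3: the module.} Put
\[
\fp=\{x\in gl_n(E)\mid QxP=0\},\qquad\fn=gl_n(QEP)\oplus W.
\]
The cocycle $\omega$ vanishes on $\fp$ and on $gl_n(QEP)$. So $\fp$ is a subalgebra of $G$ containing $\g$, and $\fn$ is an abelian subalgebra. We have $G^j=\fn^j\oplus(\fp\cap G^j)$, where $\fn^j=\fn\cap G^j$. By \eqref{eq:E}, $\fn^1=\fn$.

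Let $\tilde M$ be the $G$-module induced from the trivial one dimensional $\fp$-module. As a $\g$-module, $\tilde M=\Sym(\fn)$. Let $\tilde M^j$ be the span of the products $y_1\cdots y_r$ with $y_t\in\fn^{j_t}$ and $\sum j_t\ge j$. Moving an element of $G^i$ to the right through such a product, we see by induction on $r$ that $G^i\tilde M^j\subseteq\tilde M^{i+j}$. Thus $M=\tilde M/\tilde M^{m+1}$ is a $G$-module. As $\fn^1=\fn$, the $\g$-module $M$ is a quotient of
\begin{equation}\label{eq:sym}
\bigoplus_{r\le m}\Sym^r(\fn/\fn^{m+1}).
\end{equation}
Since $\fn$ is a sum of adjoint and trivial modules, $M$ has degree at most $2m$.

The space $\tilde M^{m+1}$ is spanned by homogeneous elements of $\Sym(\fn)$, and its linear part $\fn^{m+1}$ meets $W$ trivially. So $w\cdot1\ne0$ in $M$ for every non-zero $w\in W$. It follows that $M\oplus A^n$ is a faithful module over $st_n(A)/X$ of degree at most $2m$.

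If $A$ is finite dimensional, take $F$ finitely generated. Then $F/I^{m+1}$ is finite dimensional. Evaluation at $1\in F$ identifies $QE^jP$ with $NI^{j-1}$ for $j\ge1$, so $\dim\fn/\fn^{m+1}=n^2\dim N/NI^m+\dim W$. The bound now follows from \eqref{eq:sym}.
\end{proof}

\subsection{The least degree and the least dimension}

Corollary \ref{cor:kill} and Proposition \ref{prop:vacuum} together give the following.

\begin{thm}\label{thm:degree}
Let $A$ be a unital associative algebra, let $m\ge1$ and $n\ge4m+3$, and let $X$ be a subspace of $\HC_1(A)$. The following are equivalent.

$(1)$ $st_n(A)/X$ has a faithful module of degree at most $2m$.

$(2)$ $st_n(A)/X$ has a faithful module of degree at most $2m+1$.

$(3)$ $S^m(\HC_{2m+1}(A))\subseteq X$.
\end{thm}

For a finite dimensional Lie algebra $L$, let $\mu(L)$ be the least dimension of a faithful $L$-module.

\begin{thm}\label{thm:mu}
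Let $A$ be finite dimensional and let $X$ be a proper subspace of $\HC_1(A)$. Then there is a least $m\ge1$ with $Z_m(A)\subseteq X$, and there are constants $c,C>0$ such that
\[
cn^{2m}\le\mu(st_n(A)/X)\le Cn^{2m}\qquad\text{for all }n\ge5.
\]
\end{thm}

\begin{proof}
If $(\Rad A)^r=0$, then the radical of $st_n(A)$ is nilpotent of class at most $r$ for all $n$. By Lemma \ref{lem:birk} and Corollary \ref{cor:kill}, $Z_r(A)=0$ (compare Goodwillie's nilpotence theorem \cite{Go}). So $m$ exists, and the upper bound is given by Proposition \ref{prop:vacuum}.

For the lower bound we may assume that $n\ge8m$. Take $z\in Z_{m-1}(A)\setminus X$ and a faithful finite dimensional module $M$. Choose a $\g$-highest weight vector $v$ with $zv\ne0$, of weight $\sum\lambda_i\varepsilon_i$ where $\lambda_1\ge\dots\ge\lambda_n$.

Suppose that the $\lambda_i$ are constant on a set $J$ with $|J|>n/2$. Then $\g_Jv=0$. By Proposition \ref{prop:key}, applied with $m-1$ in place of $m$, the $\g_J$-module $M$ has at least $\binom{|J|}{2m}$ distinct weights.

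Otherwise $\lambda_j>\lambda_{j+1}$ for some $j$ with $n/4\le j\le3n/4$. Then the Weyl group orbit of the weight of $v$ has at least $\binom nj\ge\binom n{2m}$ elements. In both cases $\dim M\ge\binom{\lceil n/2\rceil}{2m}$.
\end{proof}

\section{Embeddings into locally finite associative algebras}\label{sec:embed}

Call a Lie algebra \emph{embeddable} if it is isomorphic to a Lie subalgebra of a locally finite associative algebra. In this section the rank is fixed, so Corollary \ref{cor:kill} does not apply directly for large $m$. We first raise the rank by using idempotents of $A$, which gives the criterion in type $A$. We then reduce type $C$ to type $A$.

\subsection{Type $A$}

Say that $A$ is \emph{$N$-divisible} if it contains matrix units $f_{st}$, $1\le s,t\le N$, such that $f_{11}$ is full. We do not require that $\sum f_{ss}=1$.

\begin{lem}\label{lem:div}
If $A$ is locally finite and has no proper ideal of finite codimension, then $A$ is $N$-divisible for every $N$.
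\end{lem}

\begin{proof}
A simple quotient of $A$ is locally finite, so its centre is $\bbF$. By Kaplansky's theorem it cannot satisfy a polynomial identity. Hence the values of the standard polynomial of degree $2N$ generate $A$ as an ideal. The same is then true in some finite dimensional unital subalgebra $A_0$. By the Amitsur--Levitzki theorem, a Wedderburn complement of $\Rad A_0$ is a direct sum of matrix algebras of sizes greater than $N$. Let $f_{st}$ be the sum of their $(s,t)$ matrix units. Then $f_{11}$ is full modulo $\Rad A_0$, so it is full in $A_0$ and in $A$.
\end{proof}

\begin{prop}\label{prop:corner}
Let $m\ge1$, $n\ge5$, and let $A$ be $(2m+2)$-divisible. Then $Z_m(A)$ annihilates every $st_n(A)$-module $M$ of degree at most $2m+1$.
\end{prop}

\begin{proof}
First note that
\begin{equation}\label{eq:orth}
h_{12}(e,c)=0\quad\text{if }e^2=e\text{ and }ec=ce=0.
\end{equation}
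Indeed, $x_{12}(e)=[x_{13}(e),x_{32}(e)]$, and both factors commute with $x_{21}(c)$.

Put $N=2m+2$, $f=f_{11}$, $g=\sum_sf_{ss}$ and $A'=fAf$. The upper left $2\times2$ block of $M_n(A)$ contains $M_2(gAg)\cong M_{2N}(A')$. By universality, the inclusion $sl_{2N}(A')\to sl_n(A)$ lifts to a homomorphism $\gamma:st_{2N}(A')\to st_n(A)$. A commutator in a central extension depends only on the images of its arguments. So $\gamma$ maps the class of a cycle $\sum(a_t,b_t)$ over $A'$ to $\sum(h_{12}(a_t,b_t)-h_{12}(f,b_ta_t))$. By \eqref{eq:orth} with $e=1-f$, this is the class of the same cycle over $A$. Morita invariance gives $\gamma(Z_m(A'))=Z_m(A)$.

By Corollary \ref{cor:kill}, it remains to show that $M$ has degree at most $2m+1$ as an $st_{2N}(A')$-module. Lemma \ref{lem:lf}, applied to the span of $1$ and the $f_{st}$, shows that $M$ is a sum of finite dimensional modules over the subalgebra generated by $\g$ and all $x_{ij}(f_{st})$. This subalgebra contains $\gamma(sl_{2N})$. It also contains the subalgebras generated by $x_{12}(e),x_{21}(e)$ for $e=g$ and $e=1-g$. Each of these two is zero or isomorphic to $sl_2$, and they commute by \eqref{eq:orth}. We have
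\[
h_{12}(1,1)=h_{12}(g,g)+h_{12}(1-g,1-g),
\]
and the eigenvalues of the left-hand side on $M$ are at most $2m+1$. Looking at the vectors which are highest for both subalgebras, we see that the same holds for $h_{12}(g,g)=\gamma(\diag(1_N,-1_N))$. Write a highest weight of the $sl_{2N}$-module $M$ as $\sum\lambda_i\varepsilon_i$ with $\lambda_N=0$. Its value on $\diag(1_N,-1_N)$ is $\sum|\lambda_i|$. Hence $\sum|\lambda_i|\le2m+1$.
\end{proof}

\begin{thm}[Embedding criterion]\label{thm:embed}
Let $A$ be a unital locally finite associative algebra with no proper ideal of finite codimension. Let $n\ge5$ and let $L=st_n(A)/X$, $X\subseteq\HC_1(A)$, be a covering of $sl_n(A)$. The following are equivalent.

$(1)$ $L$ is embeddable.

$(2)$ $L$ has a faithful module of finite degree.

$(3)$ $S^m(\HC_{2m+1}(A))\subseteq X$ for some $m$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{lem:lf}. Condition (2) implies (3) by Lemma \ref{lem:div} and Proposition \ref{prop:corner}. Condition (3) implies (2) by Proposition \ref{prop:vacuum}.
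\end{proof}

Cyclic cohomology is dual to cyclic homology, and the periodic cyclic cohomology $\HP^1(A)$ is the direct limit of the groups $\HC^{2m+1}(A)$ along $S$. So we get the following.

\begin{cor}
Let $A$ and $n$ be as in Theorem \ref{thm:embed}. The covering of $sl_n(A)$ defined by a non-zero class $\omega\in\HC^1(A)$ is embeddable if and only if the image of $\omega$ in $\HP^1(A)$ is zero.
\end{cor}

\subsection{Type $C$}

Let $A$ have an involution $*$, and let $x\mapsto x^\dagger$ be the conjugate transpose on $M_n(A)$. Let $sp_{2n}(A)$ be the derived algebra of the Lie algebra of matrices
\[
\begin{pmatrix}x&y\\ w&-x^\dagger\end{pmatrix},\qquad x,y,w\in M_n(A),\quad y^\dagger=y,\quad w^\dagger=w.
\]
It is graded by the root system $C_n$, see \cite{BZ}. Let $\hat L$ be its universal covering and let $Z$ be the kernel. The embedding $x\mapsto\diag(x,-x^\dagger)$ and the inclusion into $sl_{2n}(A)$ lift uniquely to homomorphisms
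\[
st_n(A)\xrightarrow{\ \alpha\ }\hat L\xrightarrow{\ \beta\ }st_{2n}(A).
\]
They restrict to maps $\HC_1(A)\to Z\to\HC_1(A)$, which we denote by the same letters.

\begin{lem}\label{lem:C}
$\alpha(\HC_1(A))=Z$, and $\alpha\beta(z)=2z$ for all $z\in Z$.
\end{lem}

\begin{proof}
Let $\iota$ be the involutive automorphism of $st_n(A)$ lifting $x\mapsto-x^\dagger$. The group $Sp_{2n}(\bbF)$ acts on $\hat L$ and fixes $Z$. By uniqueness of lifts, $\alpha\iota$ is the composite of $\alpha$ with the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $p$ be the equivariant projection of $\hat L$ onto its $Sp_{2n}(\bbF)$-invariants. Then $p\alpha\iota=p\alpha$, and $\alpha\iota=\alpha$ on $\HC_1(A)$.

As $\hat L$ is a covering of a root graded algebra, its zero weight space is the sum of the spaces $[\hat L_\gamma,\hat L_{-\gamma}]$ over the roots $\gamma$. Each long root space is the bracket of two short ones, so by the Jacobi identity the short roots suffice. They are all conjugate to $\varepsilon_1-\varepsilon_2$ under the Weyl group. Hence every $z\in Z$ has the form $p\alpha(y)$ with $y\in st_n(A)$.

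Projecting and averaging, we may assume that $y$ is $\g$-invariant and $\iota(y)=y$. The image of $y$ in $sl_n(A)$ is then $c1_n$ with $c^*=-c$. So the image of $\alpha(y)$ in $sp_{2n}(A)$ is $c1_{2n}$, which is invariant. By complete reducibility $\alpha(y)$ is invariant, and $\alpha(y)=z$. It follows that $c=0$, i.e. $y\in\HC_1(A)$.

Finally, $\beta\alpha=j_1+j_2\iota$, where $j_1,j_2:st_n(A)\to st_{2n}(A)$ are the two block diagonal maps, whose images commute. By \eqref{eq:z}, both are the identity on $\HC_1(A)$. Thus $\alpha\beta\alpha=\alpha+\alpha\iota=2\alpha$ on $\HC_1(A)$.
\end{proof}

\begin{thm}\label{thm:typeC}
Let $A$ and $n$ be as in Theorem \ref{thm:embed} and suppose that $A$ has an involution. A covering $\hat L/X$, $X\subseteq Z$, of $sp_{2n}(A)$ is embeddable if and only if $\alpha(Z_m(A))\subseteq X$ for some $m$.
\end{thm}

\begin{proof}
Put $X'=\alpha^{-1}(X)\subseteq\HC_1(A)$. By Lemma \ref{lem:C}, $\beta^{-1}(X')=X$. So we have embeddings $st_n(A)/X'\to\hat L/X\to st_{2n}(A)/X'$. Apply Theorem \ref{thm:embed} to the two outer algebras.
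\end{proof}

\begin{rem}
By the recognition theorems of \cite{BM,BZ}, an infinite dimensional simple locally finite Lie algebra graded by an irreducible reduced root system of rank at least five is either a finitary orthogonal algebra or one of the algebras $sl_n(A)$, $sp_{2n}(A)$ with $A$ as in Theorem \ref{thm:embed}. A finitary orthogonal algebra is a union of finite dimensional simple subalgebras, so its central extensions split. Theorems \ref{thm:embed} and \ref{thm:typeC} therefore decide embeddability for all coverings of these simple algebras. We do not treat simple algebras which are graded only by non-reduced root systems.
\end{rem}

\section{Central extensions without an embedding}\label{sec:examples}

It remains to show that the obstruction occurs for locally finite algebras. We first find finite dimensional commutative algebras for which the chain \eqref{eq:Zm} is arbitrarily long, and then combine them into one simple algebra.

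\subsection{Commutative algebras}

The following example is due to Gabber, see \cite{MS}. We include its short proof.

\begin{lem}\label{lem:gabber}
There is a locally finite commutative local algebra $C\ne\bbF$ with $\Omega^1_C=0$. For every $m$, its maximal ideal contains an element $u$ with $u^{m+1}\ne0$.
\end{lem}

\begin{proof}
Let $q=x^2y^2+x^5+y^5$, let $C_0$ be the quotient of $\bbF[x,y]$ by $(\partial q/\partial x,\partial q/\partial y)+(x,y)^6$, and let $f$ be the image of $q$. Then $f^2=0$ and $\dd f=0$. Consider the linear form taking the values $5,-2,-2$ on $x^2y^2,x^5,y^5$ and vanishing on the other monomials. It kills the above ideal and takes the value $1$ on $q$. So $f\ne0$.

Let $C'$ be a finite dimensional commutative local algebra and let $r\in C'$ satisfy $r^{t+1}=0\ne r^t$, $t\ge1$. The sum $g$ of the $t$ copies of $f$ in $C_0^{\otimes t}$ satisfies $g^{t+1}=0\ne g^t$ and $\dd g=0$. The algebra $\Lambda=\bbF[r]\cong\bbF[g]$ is self-injective, so it is a direct summand of the $\Lambda$-module $C_0^{\otimes t}$. Hence $C'$ embeds into the finite dimensional local algebra $C'\otimes_\Lambda C_0^{\otimes t}$, over which $\dd r=0$.

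Repeating this, we get a chain $C_0\subseteq C_1\subseteq\cdots$ such that $\dd C_i=0$ in $\Omega^1_{C_{i+1}}$. Its union $C$ has $\Omega^1_C=0$. Its maximal ideal therefore satisfies $\fm=\fm^2$, so $\fm^{m+1}\ne0$. By polarization, $\fm^{m+1}$ is spanned by the elements $u^{m+1}$, $u\in\fm$.
\end{proof}

We use the following theorem of Burghelea and Vigu\'e-Poirrier \cite{BV}, see also \cite[5.4]{Lo}. Let $(R,\delta)$ be a resolution of a commutative algebra $D$ by a non-negatively graded free graded-commutative algebra. Let $\Omega_R=\bigoplus_i\Omega^i_R$ be its algebra of differential forms, graded so that $\delta$ has degree $-1$ and $\dd$ has degree $+1$. Then the cyclic homology of $D$ and the operator $S$ can be computed with $(\Omega_R,\delta,\dd)$ in place of $(C_*(D),b,B)$.

\begin{prop}\label{prop:comm}
For every $m\ge1$ there is a finite dimensional commutative local algebra $A_m$ with $Z_m(A_m)\ne0$.
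\end{prop}

\begin{proof}
Take $C$ and $u$ as in Lemma \ref{lem:gabber}, choose $N$ with $u^N=0$, and put
\[
D=C[x,y]/(xy-u,\ x^N,\ y^N).
\]
This algebra is a direct limit of finite dimensional local algebras, so it suffices to show that $Z_m(D)\ne0$. Give $C$, $x$ and $y$ the weights $0$, $1$ and $-1$. The weight zero part of $D$ is $C$. Contracting a $1$-form with the weight derivation and taking the part of weight zero, we get a map $\Omega^1_D/\dd D\to C$. It sends $(xy)^my\,\dd x$ to $u^{m+1}\ne0$. So the form $(xy)^my\,\dd x$ is not exact. We lift it to $\HC_{2m+1}(D)$.

Let $R'$ be a free resolution of $C$. We claim that $(\Omega^i_{R'},\delta)$ has no homology in degrees below $2i$. This complex is quasi-isomorphic to the $i$-th graded symmetric power over $C$ of $K=C\otimes_{R'}\Omega^1_{R'}$. Now $K$ is a complex of free $C$-modules in degrees $\ge1$ with $H_1(K)=\Omega^1_C=0$. So $K$ is homotopy equivalent to a complex in degrees $\ge2$. In characteristic zero symmetric powers preserve homotopy equivalences, and the claim follows.

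Lift $u$ to $u_0\in R'_0$. By induction there are $u_i\in\Omega^i_{R'}$ of degree $2i$ with $\delta u_i+\dd u_{i-1}=0$, because $\dd u_{i-1}$ is a $\delta$-cycle of degree $2i-1$ in $\Omega^i_{R'}$. Put $\partial=\delta+\dd$. The formal sum $\tilde u=u_0+u_1+\cdots$ satisfies $\partial\tilde u=0$.

Adjoin to $R'$ generators $x,y$ of degree $0$ and $\xi$ of degree $1$ with $\delta\xi=u_0-xy$. Adjoin further generators to get a free resolution $R$ of $D$. Put
\[
w=\tilde u-\partial\xi=xy+\theta,\qquad\theta=-\dd\xi+u_1+u_2+\cdots.
\]
Then $\partial w=0$, and the components of $\theta$ have even degrees $\ge2$. Consider
\[
\zeta=(w^m+w^{m-1}\theta+\dots+\theta^m)\,y\,\dd x=\zeta_1+\zeta_3+\cdots,
\]
where $\zeta_j$ has degree $j$. Note that $\zeta_1=(xy)^my\,\dd x$. Since $x$ is not a zero divisor in $\Omega_R$, we may compute $\partial\zeta$ after inverting $x$. Then $\zeta=(w^{m+1}-\theta^{m+1})x^{-1}\dd x$ and $\partial\theta=-\dd(xy)$, so
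\[
\partial\zeta=(m+1)\,\theta^m\,\dd y\,\dd x.
\]
The right-hand side has no components of degree below $2m+2$. Hence $\delta\zeta_1=0$ and $\delta\zeta_{2j+1}+\dd\zeta_{2j-1}=0$ for $1\le j\le m$. Thus $(\zeta_1,\dots,\zeta_{2m+1})$ defines a class in $\HC_{2m+1}(D)$. Its image under $S^m$ is the class of $\zeta_1$, which is non-zero because its image in $\Omega^1_D/\dd D$ is non-zero.
\end{proof}

\begin{cor}\label{cor:poly}
For every $r$ there is a finite dimensional perfect Lie algebra $L$ with $\mu(L)>(\dim L)^r$.
\end{cor}

\begin{proof}
Take $L=st_n(A_r)$ with $n$ large. Then $\dim L=O(n^2)$, whereas $\mu(L)\ge cn^{2r+2}$ by Theorem \ref{thm:mu}.
\end{proof}

\subsection{Simple algebras}

To make a direct limit simple, we add a faithful matrix representation as a diagonal block at each step. This device is well known; compare \cite{BS}.

\begin{prop}\label{prop:simple}
There is a simple unital locally finite associative algebra $A$ of countably infinite dimension with $Z_m(A)\ne0$ for all $m$.
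\end{prop}

\begin{proof}
Put $D_j=A_1\otimes\dots\otimes A_j$. As the $A_i$ are local, the inclusions $A_j\to D_j\to D_{j+1}$ have retractions, so they are injective on cyclic homology. Define algebras $R_j=M_{r_j}(D_j)$ inductively, with $r_1=1$. Choose a faithful unital representation $\rho_j:R_j\to M_{d_j}(\bbF)$, put $r_{j+1}=r_j+d_j$, and embed $R_j$ into $R_{j+1}$ by $a\mapsto\diag(a,\rho_j(a))$. Let $A$ be the direct limit.

The image in $R_{j+1}$ of a non-zero element of $R_j$ has a non-zero scalar entry, so it generates $R_{j+1}$ as an ideal. Hence $A$ is simple. The generalized trace identifies $\HC_*(R_j)$ with $\HC_*(D_j)$, compatibly with $S$. On $\HC_1$ the connecting map becomes the sum of the map induced by $D_j\to D_{j+1}$ and a map factoring through $\HC_1(\bbF)=0$. So it is injective, and $Z_m(A_m)$ embeds into $Z_m(A)$.
\end{proof}

For this algebra $A$, the Lie algebra $sl_n(A)$ is simple. Indeed, it is simple modulo its scalar elements by Herstein's theorem \cite{He}, and the identity of a finite dimensional algebra is never a sum of commutators in characteristic zero. It lies in the locally finite algebra $M_n(A)$, so it is embeddable, and hence diagonal by \cite{B1,B2}.

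\begin{thm}\label{thm:counter}
Let $A$ be as in Proposition \ref{prop:simple} and let $n\ge5$. The simple embeddable Lie algebra $sl_n(A)$ has a locally finite covering $L$ with one dimensional centre such that every homomorphism of $L$ into a locally finite associative algebra vanishes on $Z(L)$.
\end{thm}

\begin{proof}
There is a linear form $\omega$ on $\HC_1(A)$ which is non-zero on every $Z_m(A)$. This is clear if the chain \eqref{eq:Zm} stabilizes. Otherwise choose $z_m\in Z_m(A)\setminus Z_{m+1}(A)$ for infinitely many $m$. These elements are linearly independent, and we put $\omega(z_m)=1$.

Let $L=st_n(A)/\Ker\omega$. By Theorem \ref{thm:embed}, $L$ is not embeddable. If a homomorphism $L\to R$ into a locally finite associative algebra were non-zero on $Z(L)$, then $L$ would embed into $R\times M_n(A)$, a contradiction.
\end{proof}

Recall that a \emph{local system} is a family of finite dimensional subalgebras such that every finite subset lies in one of them. Bahturin and Strade \cite{BS} found simple locally finite Lie algebras with no local system of semisimple subalgebras. Our algebra has a stronger property.

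\begin{cor}\label{cor:local}
Let $A$ be as in Proposition \ref{prop:simple} and let $n\ge5$. Then $sl_n(A)$ has no local system whose members have nilpotent radicals of bounded class.
\end{cor}

\begin{proof}
Suppose that there is one, with all classes at most $c$, and put $m=c+1$. By Lemma \ref{lem:div}, we can find a $(2m+2)$-divisible finite dimensional unital subalgebra $A_0\subseteq A$ and an element of $Z_m(A_0)$ with non-zero image $z\in\HC_1(A)$. Choose a hyperplane $X$ in $\HC_1(A)$ not containing $z$. Take a member of the local system containing $sl_n(A_0)$, and let $K$ be its preimage in $st_n(A)/X$.

The radical of $K$ contains the image of $z$ and is nilpotent of class at most $m$. By Lemma \ref{lem:birk}, $z$ acts non-trivially on a $K$-module of degree at most $2m$. Regarded as an $st_n(A_0)$-module, it contradicts Proposition \ref{prop:corner}.
\end{proof}

\end{document}
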